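\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\def\alabel{\upshape({\itshape\alph*\,})}
\let\eps=\varepsilon
\let\sm=\smallsetminus
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title[Tur\'an's theorem for large Steiner systems]
{Tur\'an's theorem for large Steiner systems of every block size}
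\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r\ge3$ and let $F$ be any Steiner system $S(2,r,t)$ whose order $t$ is large in terms
of $r$. We prove that for large $n$ the balanced complete $(t-1)$-partite $r$-graph is the
unique largest $F$-free $r$-graph on $n$ vertices. In particular, this solves the Tur\'an
problem for the projective geometries $\mathrm{PG}_m(q)$ for every $q$ and all large $m$.

The result follows from a degree-stability theorem for the weak expansions of arbitrary large
linear hypergraphs, which also confirms the conjecture of Yan and Peng on their Lagrangian
densities in every uniformity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Tur\'an problem for designs}
We identify an $r$-uniform hypergraph, or \emph{$r$-graph}, with its edge set. For a family
$\cF$ of $r$-graphs, $\ex(n,\cF)$ denotes the largest size of an $n$-vertex $r$-graph
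containing no member of $\cF$, and $\pi(\cF)=\lim_{n\to\infty}\ex(n,\cF)/\binom nr$ is the
\emph{Tur\'an density}. We write $T_r(n,s)$ for the balanced complete $s$-partite $r$-graph
on $n$ vertices, whose edges are the $r$-sets with at most one vertex in each class.

A \emph{Steiner system} $S(2,r,t)$ is an $r$-graph on $t$ vertices in which every pair lies
in exactly one edge. No such system is contained in $T_r(n,t-1)$. For $r=2$ the system is
the clique $K_t$, and Tur\'an's theorem~\cite{Tu} says that $T_2(n,t-1)$ is the unique
extremal graph.

The smallest nontrivial case with $r\ge3$ behaves differently. De Caen and F\"uredi~\cite{DF}
proved that the Fano plane has Tur\'an density $3/4$, whereas $T_3(n,6)$ has density $5/9$.
The exact Tur\'an number was found in~\cite{FS,KS} for large $n$ and in~\cite{BR} for all $n$.
For the $(q+1)$-graph of lines of a projective geometry, Keevash~\cite{Ke} obtained
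\begin{equation}\label{eq:keevash}
\prod_{i=1}^q\Bigl(1-\frac{i}{q+\dots+q^m}\Bigr)\le\pi(\mathrm{PG}_m(q))
\le1-\binom{q^m}{q}^{-1}.
\end{equation}
Further bounds appear in~\cite{Ke,ZG,DM}. We have found no Steiner system $S(2,r,t)$ with
$t>r\ge3$, other than the Fano plane, whose Tur\'an density is determined in the literature.
We show that Tur\'an's theorem holds for all Steiner systems of large order.

\begin{theorem}\label{thm:steiner}
For every $r\ge3$ there is $t_0$ with the following property. If $F$ is a Steiner system
$S(2,r,t)$ with $t\ge t_0$, and $n$ is sufficiently large or divisible by $t-1$, then
$T_r(n,t-1)$ is the unique $F$-free $r$-graph with $n$ vertices and $\ex(n,F)$ edges.
\end{theorem}

\subsection{Main result}
An $r$-graph is \emph{linear} if any two edges share at most one vertex. A copy of $F$ in
$\cG$ is \emph{covered} if every pair of its vertices lies in an edge of $\cG$. Let $\cK^F$
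be the family of \emph{weak expansions} of $F$, obtained by adding an edge through each pair
of $V(F)$ that lies in no edge of $F$. Thus $\cG$ is $\cK^F$-free if and only if it has no
covered copy of $F$. The \emph{Lagrangian} $\lambda(\cG)$ is the maximum of
$\sum_{E\in\cG}\prod_{u\in E}x_u$ over all probability vectors $x$ on $V(\cG)$. We put
$(s)_r=s(s-1)\cdots(s-r+1)$.

\begin{theorem}[Main result]\label{thm:main}
For every $r\ge3$ there is $t_0$ such that the following holds for every linear $r$-graph $F$
with $t=s+1\ge t_0$ vertices and every $\cK^F$-free $r$-graph $\cG$ with $n$ vertices.
\begin{enumerate}[label=\alabel]
\item We have $r!\lambda(\cG)\le(s)_r/s^r$.
\item If $(r-1)!\,\delta(\cG)\ge\bigl((s)_r/s^r-e^{-t}\bigr)n^{r-1}$, where $\delta(\cG)$ is
the minimum degree, then $\cG$ is $s$-partite.
\item If $n$ is sufficiently large or divisible by $s$, then $|\cG|\le|T_r(n,s)|$, with
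equality only for $\cG\cong T_r(n,s)$.
\end{enumerate}
\end{theorem}

For a Steiner system we have $\cK^F=\{F\}$, so Theorem~\ref{thm:steiner} is a special case.
In the terminology of Liu, Mubayi, and Reiher~\cite{LMR}, part~(\textit b) says that $\cK^F$
is \emph{degree-stable} with respect to the complete $s$-partite $r$-graphs. The Tur\'an
number for edgeless $F$ was found by Mubayi~\cite{Mu}. The general stability theorems for
expansions in~\cite{BIJ,NY,LMR} assume a bound on Lagrangians such as~(\textit a), and they
require $F$ to have uncovered pairs. Here the bound on Lagrangians is the main difficulty.

\subsection{Applications}
The \emph{Lagrangian density} $\pi_\lambda(F)$ is the supremum of $r!\lambda(\cG)$ over all
$F$-free $\cG$. Yan and Peng~\cite{YP} conjectured that for every $r\ge3$ and every linear
$r$-graph with sufficiently many vertices it is attained by the clique with one vertex fewer.
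Known cases include $3$-uniform matchings~\cite{HK,JPW} and linear stars of uniformity three
and four~\cite{JPW}; see~\cite{WP,YP} for some short paths and cycles.
Theorem~\ref{thm:main}(\textit a) proves the conjecture.

\begin{corollary}
Every linear $r$-graph $F$ with $t\ge t_0(r)$ vertices satisfies
$\pi_\lambda(F)=r!\lambda(K^r_{t-1})$. \qed
\end{corollary}

Theorem~\ref{thm:steiner} also applies to the classical geometries.

\begin{corollary}
Let $q$ be a prime power and let $m$ be large in terms of $q$. Then the lower bound
in~\eqref{eq:keevash} is the Tur\'an density of $\mathrm{PG}_m(q)$. If $q\ge3$, the affine
geometry $\mathrm{AG}_m(q)$ has Tur\'an density $\prod_{i=1}^{q-1}(1-i/(q^m-1))$. \qed
\end{corollary}

\subsection*{Organization}
A random map from a Steiner system to a hypergraph of density $(s)_r/s^r$ violates about
$r/2$ edges at each vertex. This is too many for the local lemma, and a semi-random argument
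is needed, as in the colouring of linear hypergraphs~\cite{FM}. The theorems on conflict-free
matchings~\cite{DP,GJKKL} come close, but they assume small codegrees, which the non-edges of
our host need not have. Moreover, the host may have no vertex to spare.

After the preliminaries in Section~\ref{sec:prelim}, we develop two tools in
Section~\ref{sec:tools}. The first places almost all of $F$. For $r\ge4$ the rest cannot be
added by a direct use of the local lemma, since an edge may have two placed and two unplaced
vertices. The second tool therefore prepares bounded lists of reserve vertices from which
\emph{every} small part of $F$ can be embedded. Section~\ref{sec:embed} contains two
embedding lemmas, and in Section~\ref{sec:main} we apply them to a random sample of the host
to prove Theorem~\ref{thm:main}. We close with some remarks.

\section{Preliminaries}\label{sec:prelim}

Fix $r\ge3$. All constants may depend on $r$, and hierarchies $a\ll b$ are chosen from right
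to left. We use Chernoff's inequality and the bounded differences inequality freely;
see~\cite{AS}. Throughout, $F$ is a linear $r$-graph on a set $P$ of $t=s+1$ \emph{points},
and its edges are called \emph{lines}. Adding lines only strengthens Theorem~\ref{thm:main},
so we assume that $F$ is a maximal linear $r$-graph on $P$.

\begin{fact}\label{fact:max}
For $\eps>0$, at most $r(r\eps t+1)$ points lie on fewer than $\eps t$ lines.
\end{fact}

\begin{proof}
Otherwise we greedily find $r$ such points, no two on a line, and could add them to $F$ as a
new line.
\end{proof}

The word \emph{vertex} will refer to the host. A \emph{placement} is a set of pairs
(point, vertex) with distinct points and distinct vertices. It is \emph{collinear} if its
points lie on a line. A given vertex set has $O(t^2)$ collinear placements. Of these, $O(t)$
lie on lines through a given point and $O(1)$ on a line through two given points.

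Given an $r$-graph $\cM$ and a set $T$ of $i\le r$ vertices, let $d_\cM(T)$ count the edges
containing $T$, and put $m(T)=d_\cM(T)/t^{r-i}$. For a placement $S$ we write $m(S)$ for the
value of $m$ on its vertex set. We often use
\begin{equation}\label{eq:avg}
\sum_{T'\supseteq T,\ |T'|=j}m(T')=\binom{r-i}{j-i}t^{j-i}m(T)\qquad(i\le j\le r).
\end{equation}

Consider independent random variables $Z_v$ and finitely many bad events $A$, each determined
by a nonempty set $\mathrm{vbl}(A)$ of variables. The \emph{weight} of this family is
\[
\omega=\max_v\sum_{A\colon v\in\mathrm{vbl}(A)}4^{|\mathrm{vbl}(A)|}\PP(A).
\]
The \emph{resampling algorithm} uses independent copies $Z_v^0,Z_v^1,\dots$ of each variable.
It starts with the $Z_v^0$, and while some bad event occurs, it replaces every variable of the
first such event by its next copy.

\begin{lemma}[\cite{MT,HSS}]\label{lem:MT}
If $\omega\le1/2$, the algorithm almost surely stops, say with values $Z_v^{n_v}$. Moreover,
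\begin{enumerate}[label=\alabel]
\item $\PP(n_v\ge i)\le2^{1-i}\omega$ for all $v$ and $i\ge1$;
\item an event $E$ determined by $j$ variables holds at the end with probability at
most~$2^j\PP(E)$.
\end{enumerate}
\end{lemma}

To obtain this form, put $y_A=4^{|\mathrm{vbl}(A)|}\PP(A)$. These numbers satisfy the usual
condition of the local lemma with $2\PP(A)$ in place of $\PP(A)$. By~\cite{MT}, the expected
number of occurring witness trees with root $A$ and at least $i$ nodes is thus at most
$2^{-i}y_A/(1-y_A)$. The $i$-th resampling of $v$ produces such a tree with
$v\in\mathrm{vbl}(A)$, which gives~(\textit a). Part~(\textit b) is the bound
$\PP(E)\prod(1-y_A)^{-1}$ from~\cite{HSS}, where $A$ runs over the events sharing a variable
with $E$. We also need the local lemma for injections.

\begin{lemma}[\cite{LS,HS}]\label{lem:inj}
Consider finitely many independent uniformly random injections, and bad events each of which
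prescribes the values of at most $2r$ arguments. Suppose that for every argument and every
value of each injection, the bad events involving it have total probability at most $1/(16r)$.
Then all bad events can be avoided simultaneously. \qed
\end{lemma}

The next lemma lets us bound a random sum by deleting a few of its terms.

\begin{lemma}\label{lem:trim}
Fix $d\in\mathbb N$ and $\theta>0$, and let $\psi\le\theta/(6d)$. Let $(y_i)$ be a random
finite family of positive numbers, with a random graph of maximum degree less than $d$ on its
index set. Suppose that $\EE\sum_I\prod_{i\in I}y_i\le\psi^j/j!$ for every $j\ge1$, where $I$
runs over the independent $j$-sets. Let $X$ be the least number of terms whose deletion
leaves a sum of at most $\theta$. Then $\EE X=O_{d,\theta}(\psi)$. If always
$y_i\le\theta/(2d)$, then $\EE X=O_{d,\theta}(\psi^2)$.
\end{lemma}

\begin{proof}
Split the indices into $d$ independent classes. In each class delete largest terms until the
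sum is at most $\theta/d$. If a class needs at least $j$ deletions, then with
$b=\theta/(dj)$ it satisfies $\sum\min(y_i,b)\ge jb$, whether or not its $j$-th largest term
is at least $b$. Numbers in $[0,1]$ with sum at least $j$ have $j$-th elementary symmetric
function at least $1$, since moving two of them apart does not increase that function.
By Markov's inequality, some class needs $j$ deletions with probability at most
$\psi^j/(j!b^j)\le(ed\psi/\theta)^j$. Summing over $j$ proves the first assertion. Under the
additional assumption, one deletion already implies $\sum\min(y_i,b)\ge jb$ for $j=2$.
\end{proof}

\section{Two probabilistic tools}\label{sec:tools}

\subsection{An almost complete placement}
The proof of the following lemma is a nibble on a locally tree-like structure, in the spirit
of Spencer~\cite{Sp}. The graph $\Gamma$ will describe the pairs of large codegree, and $U$
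will hold the reserve vertices.

\begin{lemma}\label{lem:nibble}
Let $1/t\ll\eta\ll1/K\ll\eps,1/C$. Let $W$ and $U$ be disjoint sets of size at most $t$, and
let $p\le C/t$. Assume the following.
\begin{enumerate}
\item $\cC$ is an antichain of subsets of $W\cup U$, each meeting $W$ and of size between $3$
and $r$. Every vertex lies in at most $Ct^{j-2}$ members of size $j$. For $2\le i<j$, every
$i$-set lies in at most $\eta t^{j-i}$ members of size $j$.
\item $\Gamma$ is a graph on $W$ of maximum degree at most $C$, with no edge inside a member
of~$\cC$.
\item Each $f\in\Gamma$ has a graph $Q_f$ on $P$ and a number $q_f\in[1/C,1]$. For all
$j\le1/\eta$, distinct points $v_1,\dots,v_j$, and $f_1,\dots,f_j\in\Gamma$, we have
$|\bigcap_iN_{Q_{f_i}}(v_i)|=(\prod_iq_{f_i}\pm\eta)t$.
\end{enumerate}
For a set $S$ of pairs write $S_W=S\cap(P\times W)$ and $S_U=S\cap(P\times U)$, and let
$q(S)$ be the product of $q_f$ over the edges of $\Gamma$ spanned by its vertices. Then there
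is a random set $\Omega\subseteq P\times(W\cup U)$ with these properties.
\begin{enumerate}[label=\alabel]
\item $\Omega_W$ is a placement that covers each $w\in W$ with probability at least
$1-\eps$. The pairs of $P\times U$ lie in $\Omega$ independently with probability $p$.
\item $\Omega$ contains no collinear placement of a member of $\cC$. If it places both ends
of some $f\in\Gamma$, their points are adjacent in $Q_f$.
\item Every set $S$ of pairs satisfies $\PP(S\subseteq\Omega)\le(K/t)^{|S|}$. If $|S|\le C$
and its points are distinct, then $\PP(S\subseteq\Omega)\le2t^{-|S_W|}p^{|S_U|}/q(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $1/K\ll1/D\ll1/N\ll\ell\ll1/C'\ll\eps,1/C$. In this proof $O(\cdot)$ may depend on
$K$, and $o(1)$ tends to zero with $\eta$.

We first choose a set $X$ of pairs, called \emph{slots}. Include each pair of $P\times U$
independently with probability $Dp$. Order $W$ by the classes of a proper colouring of the
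square of $\Gamma$ with $O(1)$ colours. In this order, every $w$ successively chooses $D$
points $v$, giving slots $(v,w)$. Each choice is uniform among the points that are
$Q_{ww'}$-adjacent to all points chosen by earlier neighbours $w'$, and that have not been
chosen by a vertex at distance at most two from $w$. By~(3),
\begin{equation}\label{eq:crude}
\PP(S\subseteq X)\le(K/t)^{|S|}\quad\text{for every }S.
\end{equation}

\begin{claim}\label{cl:uniform}
Let $|S|=O(1)$. Suppose that the vertices of $S_W$ are distinct, that those at distance at
most two have distinct points, and that each edge $f\in\Gamma$ among them is placed on an
edge of $Q_f$. Then $\PP(S\subseteq X)=(1+o(1))(D/t)^{|S_W|}(Dp)^{|S_U|}/q(S)$.
\end{claim}

\begin{proof}
We may assume $S=S_W$. Specify which of its $D$ choices each vertex uses for $S$; the
resulting $D^{|S|}$ events are disjoint. Close the vertex set of $S$ under adding earlier
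vertices at distance at most two. This gives a set $B$ of size $O(1)$. Put
$q=\prod_{f\in\Gamma[B]}q_f^{D^2}$. By~(3), every possible outcome of the choices on $B$ has
probability $(1+o(1))t^{-D|B|}/q$. Filling in the unspecified choices one at a time and
using~(3) again, we count $(1+o(1))t^{D|B|-|S|}q/q(S)$ possible outcomes with the specified
choices.
\end{proof}

A \emph{row} consists of all slots with a given vertex of $W$, and a \emph{column} of all
slots with a given point. A \emph{conflict} is a collinear placement of a member of $\cC$
inside $X$. Let $I$ be the bipartite incidence graph with the slots on one side and the rows,
columns, and conflicts on the other.

\begin{claim}\label{cl:forest}
Let $S$ consist of at most $C$ pairs with distinct points. Suppose that $S_W$ is a placement
and that $S$ satisfies~(\textit b) in place of $\Omega$. Conditional on $S\subseteq X$, with
probability $1-o(1)$ the nodes of $I$ within distance $2N+4$ of $S$ induce a forest in which
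no two members of $S$ are connected.
\end{claim}

\begin{proof}
By~\eqref{eq:crude} and Claim~\ref{cl:uniform}, any $j=O(1)$ further pairs are slots with
conditional probability $O(t^{-j})$. A \emph{configuration} is grown from $S$ in at most
$4N+12$ steps. Call a point or vertex \emph{old} if it has already appeared, and \emph{new}
otherwise. Each step adds
\begin{enumerate}[label=(\roman*)]
\item a slot with a new point and an old vertex of $W$, or
\item a slot with an old point and a new vertex, or
\item a conflict through a slot already present, all of whose other slots have new points and
new vertices.
\end{enumerate}
Summing the probability bounds over the possibilities for a step gives a factor $O(1)$. So
the expected number of configurations in $X$ is $O(1)$. The slots of a configuration, their
rows and columns, and the conflicts used form a forest with one member of $S$ in each
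component. If the claim fails, follow a path from $S$ around a short cycle, or to another
member of $S$. This yields a configuration for which
\begin{enumerate}[label=(\Alph*)]
\item some slot outside it has an old point and an old vertex, or
\item some unused conflict $T'$ contains one of its slots and also another slot with an old
point or an old vertex.
\end{enumerate}
The expected number of instances of~(A) is $O(1/t)$. In~(B), let $|T'|=j$ and suppose first
that $i<j$ slots of $T'$ lie in the configuration. If $i\ge2$, there are $O(1)$ choices for
the other points and $O(\eta t^{j-i})$ for the other vertices. If $i=1$, the second old point
or vertex leaves $O(t^{j-2}+\eta t^{j-1})$ choices for $T'$. In either case the expected
number is $o(1)$.

Now suppose that $T'$ lies inside the configuration. As $T'\not\subseteq S$, we may assume
that the last step adds a slot of $T'$. A last step of type~(i) has $O(1)$ choices for its
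point, and one of type~(ii) has $O(\eta t)$ choices for its vertex, so both contribute
$o(1)$. Let the last step add a conflict $T$ through a slot $x$. If $T'$ has an earlier slot
outside the column of $x$, there are only $O(1)$ choices for the line of $T$. Indeed, either
$T'$ has two new slots and lies on that line, or it has two earlier slots, whose line
contains a new point of $T$. This again contributes $o(1)$.

Since $\cC$ is an antichain, the remaining case is that $T'$ consists of a slot $x'\ne x$ in
the column of $x$ and at least two new slots of $T$. The later of $x,x'$ was added by a step
of type~(ii). Given the vertex of the earlier one, (1) leaves $O(\eta t^{|T|-1})$ choices for
the vertex sets of $T$ and $T'$ together. With $O(t)$ choices for the line and probability
$O(t^{-|T|})$, these two steps give a factor $O(\eta)$. Every other step gives $O(1)$.
\end{proof}

Now fix $X$. In round $0$ \emph{accept} each slot of $X_U$ independently with probability
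$1/D$. In rounds $i=1,\dots,N$, call $x\in X_W$ \emph{free} if no slot of $X_W$ in its row or
column has been accepted before, and no conflict through $x$ has had all its other slots
accepted. Let $f_i(x)$ be the probability of this event, given $X$. \emph{Activate} $x$
independently with probability
\[
\frac{1-\eps/4}{ND\max\{f_i(x),\ell\}},
\]
and accept it if it is activated and free. Thus $x$ is accepted with total probability at
most $(1-\eps/4)/D$, with equality if all $f_i(x)\ge\ell$. Obtain $\Omega$ from the accepted
slots by removing each slot of $X_W$ that shares its row or column with another accepted slot
of $X_W$, or that lies in a fully accepted conflict.

Property~(\textit b), the assertion on $\Omega_U$, and the first bound in~(\textit c) are
clear. For the second bound we may assume that $S$ is as in Claim~\ref{cl:forest}, since
otherwise the probability is zero. Acceptance of a slot depends only on the coins within
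distance $2N$ in $I$. So on the event of that claim the members of $S$ are accepted
independently. Hence $\PP(S\subseteq\Omega)\le\PP(S\subseteq X)(D^{-|S|}+o(1))$, and
Claim~\ref{cl:uniform} gives~(\textit c).

Finally, condition on $x=(v,w)\in X_W$. By Claim~\ref{cl:uniform}, the number of other slots
of $X_W$ in its column has mean and variance at most $D+o(1)$. The expected number of
conflicts of size $j$ through $x$ is at most $D^{j-1}$ times a constant depending on $C$.
Therefore, with probability at least $1-\eps/4$, this column has at most $(1+\eps/8)D$ slots
of $X_W$, there are at most $C'D^{j-1}$ such conflicts for each $j$, and the event of
Claim~\ref{cl:forest} holds for $\{x\}$. Fix such an $X$.

The slot $x$ is never activated with probability at least $1-1/(\ell D)$. Given this event,
the conflicts through $x$ obstruct no other slot. So the histories of its row, of its column,
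and of the individual other slots of its conflicts are mutually independent. A union bound
within the row and within the column gives
\[
f_i(x)\ge\tfrac12(\eps/10)^2\prod_{j=3}^r(1-2D^{1-j})^{C'D^{j-1}}\ge\ell.
\]
If $x$ is accepted and then removed, all slots responsible were accepted, and two of them in
the same round $i\ge1$. This has probability at most $(3+r^3C')/(N\ell^rD)\le\eps/(4D)$.
So $x\in\Omega$ with probability at least $(1-\eps/2)/D$. Summing over $v$
proves~(\textit a).
\end{proof}

\subsection{Reserve lists}
Let $t/C\le|U|\le t$. Let $\cD$ be a family of subsets of $U$ of sizes between $2$ and $r$,
with every vertex in at most $Ct^{j-2}$ members of size $j$. Given lists $\Xi_v\subseteq U$
for $v\in P$, the pairs $(v,u)$ with $u\in\Xi_v$ are called \emph{options}. A placement is
\emph{proper} if it contains no collinear placement of a member of $\cD$.

Put $b=4r^2+1$. We call the lists \emph{$k$-robust} if their sizes lie in $[k/2,2k]$ and for
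every $R\subseteq P$ with $|R|\le k^{-2r}t$ there is a family $\cB$ of sets of at most $2r$
options such that
\begin{itemize}
\item for each point, the members $B\in\cB$ using it satisfy $\sum k^{-|B|}\le k^{-1/4}$;
\item whenever $b$ options are picked at each point of $R$ and no member of $\cB$ is picked
entirely, the picked options contain a proper placement with point set $R$.
\end{itemize}

\begin{lemma}\label{lem:reserve}
Let $1/t\ll1/k\ll1/C$. Let the lists be independent, each containing every $u\in U$
independently with probability $p=k/|U|$. With the lists as variables, there is a family of
bad events of weight at most $2^{-k^{1/4}}$ having the following property. If the resampling
algorithm is run on any larger family of weight at most $1/2$, its output is $k$-robust with
probability $1-o(1)$ as $t\to\infty$, and its list sizes always lie in $[k/2,2k]$.
\end{lemma}

\begin{proof}
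Here $O(\cdot)$ does not depend on $k$. A \emph{conflict} is a set of options that is either
a collinear placement of a member of $\cD$, or a pair with the same vertex. A \emph{carrier}
is a line, or a pair of points on no line. Each conflict lies on a unique carrier, and two
carriers share at most one point. The expected number of conflicts on a carrier is
$O(k^r/t)$. For a pair $o=(v,u)$ and a carrier $e\ni v$, let $Y_e(o)=\sum(2k)^{1-|T|}$, summed
over the conflicts $T\ni o$ on $e$. Given that $o$ is an option, these variables are
independent and have mean $O(1/t)$.

Put $\Delta=\lceil k^{1/3}\rceil$. We declare it bad if a list has size outside $[k/2,2k]$.
Further, consider $o=(v,u)$, an integer $j\ge0$ with $2^j\le2(2k)^{r-1}$, and a set of
$n=2^j\Delta$ carriers through $v$. It is bad if $o$ is an option and $Y_e(o)\ge2^{-j}$ on all
these carriers. For fixed $o$ and $j$, these events contribute at most
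$p4^{rn}O(2^j)^n/n!\le p2^{-\Delta}$ to the weight. Those using a prescribed carrier
contribute $O(p2^{j-\Delta}/t)$. So the weight is $O(k^{r+1}2^{-\Delta})$, as required. When
no bad event occurs, grouping the values $Y_e(o)$ dyadically shows that every option
satisfies
\begin{equation}\label{eq:optdeg}
\sum_{T\ni o}k^{-|T|}\le\zeta,\qquad\text{where }\zeta=O(\Delta\log k/k).
\end{equation}

By Lemma~\ref{lem:MT}(\textit b), the output has two more properties with probability
$1-o(1)$.
\begin{enumerate}
\item No carrier has three conflicts that are pairwise disjoint, or that pairwise meet in the
same single option. Indeed, the expected number of such triples is $O_k(t^2\cdot t^{-3})$.
\item For no $R$ with $1\le|R|\le k^{-2r}t$ are there $3|R|$ pairwise disjoint conflicts that
each use two points of $R$. Indeed, the union bound over the sets of size $n$ is
\[
\binom tn\frac{O(n^2k^r/t)^{3n}}{(3n)!}\le O(k^{3r}n^2/t^2)^n,
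\]
and the sum over $1\le n\le k^{-2r}t$ is $o(1)$.
\end{enumerate}

We deduce robustness. On a carrier $e$, take a maximal family of disjoint conflicts. For each
option $o$ in it, take a maximal family of conflicts through $o$ on $e$ that are otherwise
disjoint. By~(1), all these conflicts together contain a set $D_e$ of at most $4r^2$ options.
Every conflict on $e$ has two options in $D_e$. Fix two and call them its \emph{kernel}.

Let $|R|\le k^{-2r}t$, and consider only conflicts on points of $R$. Give $T$ the mass
$k^{-|T|}$. For nonempty $R'\subseteq R$, property~(2) shows that $3r|R'|$ options meet all
conflicts with kernel on $R'$. By~\eqref{eq:optdeg} their mass is at most $3r\zeta|R'|$.
Repeatedly removing a point of least kernel mass, we can thus order $R$ so that, for every
$v$, the conflicts whose later kernel point is $v$ have mass at most $6r\zeta$. The option of
such a conflict at $v$ is its \emph{victim}.

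Let $\cB$ consist of the unions of two conflicts on different carriers with distinct victims
at the same point. Two such conflicts are disjoint. So the sum of $k^{-|B|}$ at any point is
at most $2k\zeta\cdot6r\zeta\le k^{-1/4}$. Suppose that $b$ options are picked at each point
of $R$, avoiding $\cB$. If all picked options at $v$ were victims of picked conflicts, then
by $b>|D_e|$ two of these conflicts would have different carriers, which is excluded. So each
point has a picked option that is not such a victim. These options contain no conflict and
form a proper placement.
\end{proof}

\section{Embedding lemmas}\label{sec:embed}

\subsection{Hosts with many spare vertices}

\begin{lemma}\label{lem:slack}
Let $1/t\ll1/C$. Suppose that $\cH$ has $n\ge(1+1/C)t$ vertices and at most $Cnt^{r-2}$
non-edges, and that every pair of vertices lies in at least $t^{r-2}/C$ edges. Then $\cH$
contains $F$.
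\end{lemma}

\begin{proof}
Let $\cM$ be the $r$-graph of non-edges. If $n/t$ exceeds a large constant depending on $C$,
map the points independently and uniformly to $V(\cH)$. Lemma~\ref{lem:MT} then avoids all
collisions and all lines mapped to $\cM$. Otherwise delete a small constant fraction of the
vertices, those of largest degree in $\cM$. After enlarging $C$ we may assume that
$(1+1/C)t\le n\le Ct$, that $\cM$ has maximum degree at most $Ct^{r-2}$, and that every pair
lies in at least $n^{r-2}/C$ edges of $\cH$. We use constants
\[
1/t\ll\eta'\ll\alpha\ll\eps\ll1/k\ll\gamma\ll\eta\ll\kappa\ll\theta\ll1/C.
\]
Exponents in expressions $k^{O(1)}$ depend only on $r$.

\smallskip\noindent\emph{Step 1: Preparing the host.}
A set $T$ with $2\le|T|\le r$ is \emph{heavy} if $m(T)\ge\eta$, \emph{light} if
$m(T)<\eta'$, and \emph{medium} otherwise. In particular, the edges of $\cM$ are heavy. Let
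$\cM'$ consist of the edges of $\cM$ containing a medium set. Choosing $[\eta',\eta)$ from
$\lceil2^rC^2/\kappa\rceil$ disjoint intervals, each compatible with the hierarchy, we may
assume $|\cM'|\le\kappa t^{r-1}$.

Put each vertex into a set $U_0$ independently with probability $\gamma$. Let $\nu=1/\gamma$
on $U_0$ and $\nu=1$ elsewhere. We can fix an outcome with $|U_0|=(1+o(1))\gamma n$, with
$O_C(\gamma t/\eta)$ heavy pairs meeting $U_0$, and with
$\sum_{f\in\cM'}\prod_{u\in f}\nu(u)=O(\kappa t^{r-1})$. All vertices $w$ outside a set of
$\nu$-measure $O(\sqrt\kappa t)$ then satisfy
\begin{equation}\label{eq:medium}
\sum_{w\in f\in\cM'}\ \prod_{u\in f\sm\{w\}}\nu(u)\le\sqrt\kappa\,t^{r-2}.
\end{equation}
Among these vertices choose $U\subseteq U_0$ and $W\subseteq V(\cH)\sm U_0$ with
$|U|=\lceil\gamma t/2\rceil$ and $|W|=t$, such that no heavy pair joins $U$ to $W$. Put
$p=k/|U|$.

Split $W$ uniformly at random into \emph{groups} of size $k$, ignoring a remainder. Drop every
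group that contains a pair which is not light, or is joined to another group by two such
pairs. These pairs form a graph of bounded degree, so the expected number of dropped groups
is bounded independently of $t$. Two remaining groups are \emph{tied} if a heavy pair joins
them. Our estimates will hold for every choice of the groups, except that in~(S4) below and in
the final count of points we also average over this choice.

\smallskip\noindent\emph{Step 2: Providing for the heavy pairs.}
The \emph{complement} of a collinear pair of points is the set of the other $r-2$ points of
its line. Every other pair receives a private complement of $r-2$ auxiliary elements.
Independently mark each point and each auxiliary element with probability $\alpha$, and give
it a uniformly random image $\xi(\cdot)\in V(\cH)$. For two tied groups define a graph $Q$ on
$P$ as follows. A pair belongs to $Q$ if its complement is marked and the image of this
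complement forms an edge of $\cH$ with every pair between the two groups. All but one of the
latter pairs are light, so this event has probability $q\ge\alpha^{r-2}/(2C)$.

Fix boundedly many distinct points $v_i$. For all but $O(1)$ points $v$, the complements of
the pairs $vv_i$ are disjoint. Only $O(t)$ elements lie in these complements, each for $O(1)$
choices of $v$. By bounded differences and a union bound, the graphs $Q$ satisfy
condition~(3) of Lemma~\ref{lem:nibble} with parameter $\sqrt{\eta'}$ with probability
$1-o(1)$. Likewise the set $A$ of marked points has size at most $2\alpha t$, and each point
lies on $O(\alpha^{r-3}t)$ lines having at least $r-3$ other marked points.

Delete from $A$ the points with repeated images and the lines mapped onto edges of $\cM$. The
expected number deleted is $O_C(\alpha^2t)$. For each $v\in P$, apply Lemma~\ref{lem:trim}
with threshold $\eps$ to the numbers $m(\xi(T))$, where $T$ runs over the remaining subsets
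of $A\sm\{v\}$ of size at least two on lines through $v$. Terms on the same line are declared
adjacent, so $\psi=O_C(\alpha^2)$. Delete a point from each removed term. We can now fix an
outcome, with the properties of the previous paragraph, in which the remaining set $A'$
satisfies $|A\sm A'|\le\alpha^{3/2}t$. The map $\xi$ embeds $F[A']$, and since
$m(\{w\})\le C/t$,
\begin{equation}\label{eq:Aload}
\sum_{v\in e\in F,\ e\cap A'\ne\varnothing}m(\xi(e\cap A'))\le2\eps
\quad\text{for all }v\notin A'.
\end{equation}

\smallskip\noindent\emph{Step 3: Options.}
Give each group $k$ \emph{seats}. Let $\Gamma$ join any two seats of tied groups, with the
graphs $Q$ just defined. Consider the sets of at least three seats and vertices of $U$ that
contain a seat, span no edge of $\Gamma$, and have the following property: replacing the
seats by suitable distinct vertices of their groups gives a heavy set all of whose proper
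subsets of size at least two are light. Let $\cC$ consist of the minimal such sets.
By~\eqref{eq:avg}, its degrees are at most $k^{O(1)}t^{j-2}$ and its codegrees at most
$k^{O(1)}\eta't^{j-i}$. So Lemma~\ref{lem:nibble} applies with the seats in place of $W$, with
$\sqrt{\eta'}$ in place of $\eta$, and with a constant larger than $rk$ in place of $C$. Let
$\Omega$ be its output.

If a seat is placed on $v\notin A'$, the pairs $(v,w)$ with $w$ in its group are the
\emph{main options} at $v$. The set $\Omega_U$ defines lists $\Xi_v^0$. Run the resampling
algorithm from these lists, with fresh copies $\Xi_v^1,\Xi_v^2,\dots$. Use the bad events of
Lemma~\ref{lem:reserve} for the family $\cD$ of heavy subsets of $U$, and the following ones:
\begin{itemize}
\item a list meets $\xi(A')$;
\item for a line $e$ meeting both $A'$ and $P\sm A'$, some choice from the lists on $e\sm A'$
completes $\xi(e\cap A')$ to an edge of $\cM$.
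\end{itemize}
By~\eqref{eq:Aload}, the total weight is $\omega\le2\cdot2^{-k^{1/4}}$. The final lists give
the \emph{reserve options}.

Let $S$ be a set of at most $rk$ pairs with distinct points. By
Lemma~\ref{lem:nibble}(\textit c), the probability that $S_W$ consists of main options and
$S_U$ comes from the lists $\Xi^0,\dots,\Xi^i$ is at most
\begin{equation}\label{eq:options}
2(k/t)^{|S_W|}\bigl((i+1)p\bigr)^{|S_U|}\prod\frac{\mathbf 1[vv'\in Q]}{q}.
\end{equation}
Here the product runs over the pairs of members $(v,w),(v',w')$ of $S_W$ from tied groups.

\smallskip\noindent\emph{Step 4: Spoiled lines.}
A \emph{threat} is a placement of a line onto an edge of $\cM$ that agrees with $\xi$ on
$A'$, uses main or reserve options elsewhere, and uses at least one main option. We declare
lines \emph{spoiled} in five successive stages, each time ignoring lines already spoiled.

(S1) Spoil the lines carrying a threat with two main options from tied groups. The other
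$r-2$ points of such a line are marked. By the definition of $Q$, one of them lies in
$A\sm A'$. There are $O(\alpha^{3/2}t\cdot\alpha^{r-3}t)$ pairs of points with such a
complement. Each of the at most $k^{O(1)}t$ edges of $\Gamma$ lands on a given pair with
probability $O_C(\alpha^{2-r}t^{-2})$. So we spoil at most $k^{O(1)}\sqrt\alpha\,t$ lines in
expectation. For a single remaining threat, the product in~\eqref{eq:options} is empty.

(S2) Spoil the lines that meet $A'$ and carry a threat. By~\eqref{eq:Aload}
and~\eqref{eq:options}, their expected number is at most $k^{O(1)}\eps t$.

(S3) Spoil the lines carrying a threat that uses a resampled list. Among the points where it
uses a reserve option, let $v$ maximize $n_v$. To count these lines, fix $v$ and $i\ge1$ and
condition on everything except $\Xi_v^i$. For $e\ni v$, let $Y_e$ be the conditional
probability that $e$ has a placement onto an edge of $\cM$, without tied groups, that uses
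$\Xi_v^i$ at $v$ and main options or lists of index at most $i$ elsewhere.

By~\eqref{eq:options} and $Y_e\le1$ we have $\EE(\sum_eY_e)^2\le(ik)^{O(1)}$. In this
computation, two edges of $\cM$ meeting a pair of tied groups contribute only $O(1/t)$,
because the first leaves $O(t^{r-2})$ choices for the second. The event $n_v\ge i$ does not
depend on $\Xi_v^i$. So by Cauchy--Schwarz and Lemma~\ref{lem:MT}(\textit a), the expected
number of lines spoiled is at most
\[
t\sum_{i\ge1}(2^{1-i}\omega)^{1/2}(ik)^{O(1)}\le k^{O(1)}\sqrt\omega\,t.
\]

(S4) Spoil the lines carrying two threats with exactly one common option. Their main options
form a bipartite graph between points and vertices, consisting of paths and some number $c$
of cycles. The vertices of each component lie in one group. Averaging over the groups and
using the first bound of Lemma~\ref{lem:nibble}(\textit c), we see that the $2r-1$ options
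are present with probability $O(t^{-(2r-1)+c})$. The two edges of $\cM$ share at least $2c+1$
vertices, so there are $O(t^{r-1}\cdot t^{r-2-c})$ choices for them. As there are $O(t^2)$
lines, we spoil $O(1)$ lines in expectation.

(S5) Call a remaining threat \emph{medium} if its edge lies in $\cM'$. Whenever an option
lies in more than $\theta k^{r-1}$ medium threats, spoil all their lines. For a pair
$o=(v,w)$, let $k^{r-1}Y_e$ be the number of medium threats through $o$ on $e$, and put
$Y=\sum_eY_e$. Each point has at most $3k$ options, so~(S4) gives $Y_e\le r3^r/k$. Put
$j=\lceil\sqrt k\rceil$ and $Z=\sum Y_{e_1}\cdots Y_{e_j}$, summed over sequences of distinct
lines. If $Y>\theta$, then $Z\ge(Y/2)^j$.

To estimate $\EE Z$ by~\eqref{eq:options}, first choose the edges $f_1,\dots,f_j\in\cM'$
through $w$. Suppose that some $f_i\sm\{w\}$ has two vertices whose groups are tied to groups
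met by the other edges. Given those edges there are only $O(t^{r-3})$ choices for $f_i$, so
these sequences contribute $O(t^{-2})$. Otherwise each $f_i$ has at most one such vertex, and
its point determines the line. By condition~(3) of Lemma~\ref{lem:nibble}, the product
in~\eqref{eq:options} has average at most $2$ over all choices of distinct points for these
vertices. Now~\eqref{eq:medium} yields
\[
\EE Z\le k^{O(1)}t^{-1}\,O(\sqrt\kappa)^j+O(t^{-2})\le k^{O(1)}t^{-1}(\theta/4)^j,
\]
where the constant in $O(\sqrt\kappa)$ depends only on $r$. Hence
$\EE[Y\mathbf 1_{Y>\theta}]\le k^{O(1)}2^{-j}/t$. Summing over $o$, we spoil at most
$k^{O(1)}2^{-\sqrt k}t$ lines in expectation.

\smallskip\noindent\emph{Step 5: The embedding.}
Let $R$ consist of the points outside $A'$ that lie on a spoiled line, have no seat, or have
a seat whose group meets $\xi(A')$. Our estimates give $\EE|R|\le k^{-2r}t/2$. Fix an outcome
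with $|R|\le k^{-2r}t$ and $k$-robust lists, and let $\cB$ be the family associated with $R$.

For each group, choose a random injection from the points outside $R\cup A'$ holding its
seats into the group. For each $v\in R$, pick $b$ reserve options by a random injection from
$[b]$ into its list. It is bad if a member of $\cB$, or a medium threat on an unspoiled line,
is picked. Split these events according to the arguments in $[b]$ that they use. Every
argument or value concerns at most $2k$ options. By~(S5) and robustness, the bad events
involving it have total probability $O(\theta+k^{-1/4})$. So Lemma~\ref{lem:inj} avoids them
all. Select a proper placement of $R$ from the picked options. Together with $\xi$ on $A'$
and the picked main options, it gives an injection $P\to V(\cH)$.

Suppose that a line is mapped onto $f\in\cM$. It uses a main option, by the choice of $A'$,
the events in Step~3, and properness. So it is unspoiled and its placement is a threat,
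whence $f\notin\cM'$. Let $T\subseteq f$ be a minimal set of size at least two that is not
light. Then $T$ is heavy, and properness gives $T\not\subseteq U$. If $|T|=2$, then
$T\subseteq W$, contrary to~(S1). Otherwise~(S1)--(S3) show that $\Omega$ contains a collinear
placement of a member of $\cC$, which is impossible.
\end{proof}

\subsection{Hosts with few spare vertices}
A \emph{pendant system} in $\cH$ is a set $\cP$ of edges, called \emph{pendants}, each
divided into a \emph{centre} and $r-1$ \emph{leaves}, such that no leaf lies in a second
pendant. Let $\cM$ consist of the non-edges meeting every pendant in at most one vertex, and
let $\cM_1$ consist of the members of $\cM$ containing a leaf. Put
\begin{equation}\label{eq:z}
z=|\cM|/t^{r-2}+|\cP|\quad\text{and}\quad z_1=|\cM_1|/t^{r-2}.
\end{equation}

\begin{lemma}\label{lem:tight}
For every $C$ there is $L$ such that for every $\delta>0$ the following holds when
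$1/t\ll\gamma\ll\delta,1/L$. Let $\cH$ have $n\le(1+\gamma)t$ vertices and a pendant system
with each centre in at most $C$ pendants. Suppose that every pair not contained in a pendant
lies in at least $\delta t^{r-2}$ edges. If $n>s+z/C+Lz_1$, then $\cH$ contains $F$.
\end{lemma}

\begin{proof}
Let $\theta$ be small in terms of $r$, put $d=r^22^r$ and $\eta=\theta/(2d)$, and let
$1/L\ll\eps\ll\eta,1/C$. A set $T$ is \emph{heavy} if $m(T)\ge\eta$. Here $O(\cdot)$ depends
only on $r$ and $C$, while $O^*(\cdot)$ may also depend on $\eps$ and $\delta$. Since
$z\le2C\gamma t$, any quantity $O^*((z^2+z)/t)$ is at most $\eps z$.

We build a random partial placement and \emph{discard} some vertices, freeing their points.
Whenever a vertex of a pendant is discarded, so are all its leaves. Some heavy pairs will be
completed to edges, and whenever a completing vertex is discarded, so is a vertex of its pair.
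Each decision thus discards $O(1)$ vertices. We shall show that the expected total is
$O(\eps z+\eps^{-r}z_1)\le z/C+Lz_1$. In some outcome, therefore, at least $t$ vertices remain.

Discard the $O(\eps z)$ vertices whose degree in $\cM$ exceeds $t^{r-2}/\eps$. Among the
remaining vertices that are not leaves, let $W$ consist of the centres and the vertices of
degree above $\eps t^{r-2}$, and let $U$ consist of the others. Then $|W|=O(z/\eps)$, and $U$
misses only $O^*(\gamma t)$ vertices of $\cH$.

Let $\cC$ consist of the minimal sets among the heavy subsets of $W$ of size at least three.
Its degrees are $O(t^{j-2}/\eps)$, and its codegrees are small because $|W|=O^*(\gamma t)$.
Apply Lemma~\ref{lem:nibble} with error $\eps^2$, with empty $\Gamma$, and without reserve
vertices. Discard the unplaced vertices of $W$ and the centres placed on points with fewer
than $\eps t$ lines. By Fact~\ref{fact:max} their expected number is $O(\eps z)$. Place the
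leaves of each remaining pendant on an independent uniformly random line through the point of
its centre.

There are $O(z)$ heavy pairs in $W$. Each of them that is placed on a line claims the other
$r-2$ points of this line. A \emph{clash} is a point that is occupied or claimed twice. Any
two objects (vertices of $W$, pendants, or heavy pairs) cause a clash with probability
$O^*(1/t)$. Here we use that the lines of two heavy pairs with a common vertex have no other
common point unless they coincide. Resolve the clashes by discarding a vertex from each object
involved. Then complete every remaining heavy pair on a line to an edge of $\cH$, by placing
an independent uniformly random suitable tuple from $U$ on the claimed points. There are at
least $\delta t^{r-2}/2$ such tuples. Discard the vertices used twice. These operations
discard $O^*(z^2/t)$ vertices in expectation.

Let $\Sigma$ be the resulting placement. If a placement $S$ has at most one leaf from each
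pendant, then
\begin{equation}\label{eq:sigma}
\PP(S\subseteq\Sigma)\le(K/t)^{|S|},\qquad\text{where }K=O^*(1).
\end{equation}
For $|S|\le2r$ this improves to $2(\eps t)^{-|S|}$ if $S$ avoids $U$, and to $2t^{-|S|}$ if
all its vertices lie in~$W$.

A \emph{term} is a collinear $S\subseteq\Sigma$ with $|S|\ge2$ and $m(S)>0$ that contains no
heavy pair of $W$. It has at most one vertex from each pendant. Call it \emph{mixed} if it has
a vertex outside $W$. We claim that
\begin{equation}\label{eq:mixed}
\EE\sum_{S\text{ mixed}}m(S)=O(\eps^{-r}z_1)+O^*((z^2+z)/t).
\end{equation}
By~\eqref{eq:avg}, the terms with a leaf and no vertex of $U$ give the first summand.
Otherwise $S$ contains a vertex completing a heavy pair $ww'$. If $S$ avoids $w$ and $w'$,
there are $O(t^3)$ ways to position its vertices together with $w,w'$. The values $m(T)$ over
all $j$-sets sum to $O(zt^{j-2})$, so~\eqref{eq:sigma} gives $O^*(z/t)$ for each heavy pair.
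If $S$ contains $w$, it lies on the line of $ww'$ and there are $O(t^2)$ positions. The values
$m(T)$ over the $j$-sets through $w$ sum to $O^*(t^{j-2})$, giving $O^*(1/t)$ for each heavy
pair. This proves~\eqref{eq:mixed}.

Every heavy term is mixed, by the choice of $\cC$. Discard a vertex from each of them;
\eqref{eq:mixed} bounds their number. Now no line is placed onto a member of $\cM$.

Next, for each point $v$, apply Lemma~\ref{lem:trim} to the numbers $m(S)<\eta$, where $S$
runs over the remaining terms that lie on lines through $v$ and avoid $v$. Two terms are
adjacent if they lie on the same line or contain leaves of the same pendant. This graph has
maximum degree less than $d$, and by~\eqref{eq:sigma} we may take $\psi=O^*(z/t)$. So after
discarding $O(t\psi^2)=O^*(z^2/t)$ vertices in expectation, these numbers sum to at most
$\theta$ at every point.

For an unplaced $u\in U$ put $\rho(u)=t^{-1}\sum_Sm(S+u)$, summed over the terms of size less
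than $r$, where $S+u$ is the vertex set of $S$ with $u$ added. The contribution of the mixed
terms to $\sum_u\rho(u)$ is at most $r\sum_{S\text{ mixed}}m(S)$. Let $\rho_0(u)$ be the
contribution of the other terms to $\rho(u)$, and put $d_u=d_\cM(u)/t^{r-2}\le\eps$. In
computing $\EE\rho_0(u)^2$, the first term gives a factor $O(d_u)$. The second gives $O(d_u)$
if it is disjoint from the first, $O(m(\{u,w\}))=O(d_u)$ if they share exactly one vertex
$w$, and $O(1/t)$ otherwise. Thus $\EE\sum_u\rho_0(u)^2=O(\eps z)$. Discard all $u$ with
$\rho(u)>\theta$. Their expected number is $O(\eps z+\eps^{-r}z_1)$.

Fix an outcome with at least $t$ remaining vertices. At least $t/2$ points are free. Choose a
random bijection from them to a set of equally many remaining unplaced vertices, all of which
lie in $U$. The bad events are the completions of a line to a placement onto a member of
$\cM$. If a line with a free point has at least two placed points and admits such a
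completion, its placed part is a term. So the bad events at a point have total probability
$O(\theta+z/t)$, and those at a vertex $u$ have total probability $O(\rho(u)+d_u)$, with
constants depending only on $r$. Lemma~\ref{lem:inj} avoids them all. A line whose image
contains two vertices of a pendant is mapped onto that pendant. Hence every line is mapped
onto an edge of $\cH$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

Let $x$ be a probability vector on $V(\cG)$, and let $X_1,X_2,\dots$ be independent samples
from $x$. Write $\mu(u)$ for the probability that $u,X_2,\dots,X_r$ do not form an edge.
Define $\mu(u,w)$ in the same way with two vertices fixed, so that $\mu(u,u)=1$.

\begin{theorem}\label{thm:weighted}
Let $t$ be sufficiently large, let $\cG$ be $\cK^F$-free, and let $x$ be positive. If
\[
1-\mu(u)\ge\max\{r!\lambda(\cG),(s)_r/s^r\}-e^{-t}\quad\text{for every }u\in V(\cG),
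\]
then $\cG$ is $s$-partite.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $r!\lambda(\cG)\ge(s)_r/s^r$ and let $x$ attain $\lambda(\cG)$. By Lagrange
multipliers, $1-\mu(u)=r!\lambda(\cG)$ on the support of $x$. By Theorem~\ref{thm:weighted},
this support induces an $s$-partite $r$-graph. So $\lambda(\cG)\le\lambda(K_s^r)$, which
is~(\textit a). Part~(\textit b) follows by taking $x$ uniform.

If $s$ divides $n$, then~(\textit a) gives $|\cG|\le|T_r(n,s)|$. In the case of equality the
uniform vector is optimal, so $\cG$ is $s$-partite and hence isomorphic to $T_r(n,s)$. For
other large $n$, use induction from the preceding multiple of $s$. If $|\cG|\ge|T_r(n,s)|$,
then $\delta(\cG)\ge|T_r(n,s)|-|T_r(n-1,s)|$, and~(\textit b) applies.
\end{proof}

We turn to Theorem~\ref{thm:weighted}. A quantity is \emph{negligible} if its absolute value
is at most $e^{-ct}$ for a constant $c>0$ independent of $t$, $F$, $\cG$, and $x$. The symbols
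$\approx$, $\lesssim$, and $\gtrsim$ allow negligible additive errors.

\subsection{A random sample}
Fix $0<\delta\le1/16$. Call $u$ and $w$ \emph{similar}, written $u\sim w$, if
$\mu(u,w)>1-\delta$. This relation is reflexive. Put $B(u)=\{w\colon w\sim u\}$ and
$\theta_u=s\,x(B(u))$. Since $\mu(u)\le\binom r2/s+e^{-t}$, we have $\theta_u\le r^2$. Define
\begin{align*}
g&=s^2\,\PP(X_1,\dots,X_r\text{ form an edge and }X_1\sim X_2),\\
h&=s^2\,\PP(X_1,\dots,X_r\text{ form no edge and no two of them are similar}),\\
\tau&=\PP(X_1\sim X_2\sim X_3\text{ and }X_1\not\sim X_3),\qquad V=\EE(\theta_{X_1}-1)^2.
\end{align*}
Note that $g\le r^2\delta s$ and $h=O(s)$. Unless stated otherwise, the implied constants in
this section do not depend on $\delta$.

\begin{claim}\label{cl:tau}
We have $s^3\tau\lesssim O(h)$.
\end{claim}

\begin{proof}
Given $X_1\not\sim X_2$, some other pair among $X_1,\dots,X_r$ is similar with probability
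$O(1/s)$. Hence
\begin{equation}\label{eq:half}
\PP\bigl(X_1\not\sim X_2\text{ and }\mu(X_1,X_2)>1/2\bigr)\le3h/s^2.
\end{equation}
It therefore suffices to show that $\sigma=x(B(u)\cap B(w))$ is negligible whenever
$\mu(u,w)\le1/2$. Assume $\sigma>0$. Let $x'$ be $x$ conditioned on this intersection, and
put $y=\mathbf 1_u+\mathbf 1_w-2x'$. Let $\Phi$ be the form of degree $r$ that sums the
monomials of all ordered $r$-tuples not forming an edge. Its minimum over probability vectors
is $\Phi_0=1-r!\lambda(\cG)$. All values $\mu(\cdot)$ are at most $\Phi_0+e^{-t}$, and their
$x$-average $\Phi(x)$ is at least $\Phi_0$. Thus
\[
\sum_ay_a\mu(a)\le2e^{-t}/\sigma,\qquad\text{while}\qquad
\sum_{a,a'}y_ay_{a'}\mu(a,a')\le7-8(1-\delta)\le-\tfrac12.
\]
For a small constant $c>0$, the vector $x+c\sigma y$ is a probability vector. Taylor's formula
gives $\Phi_0\le\Phi(x+c\sigma y)\le\Phi_0+O(e^{-t})-c^2\sigma^2$, as required.
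\end{proof}

We use a weighted form of the Caro--Wei random independent set (see~\cite{AS}). Consider
$X_1,\dots,X_{t^2}$. For $j<i$, say that $j$ \emph{blocks} $i$ if $X_j\sim X_i$ or an
independent coin for the pair $(j,i)$ shows heads. Given $X_i=u$, the coin is biased so that
the total blocking probability is $\max\{\theta_u,1/3\}/s$. Let $W$ be the set of unblocked
samples. They are pairwise dissimilar. Summing geometric series gives
\begin{equation}\label{eq:marginal}
\PP(u\in W)=(1-e^{-\Omega(t)})\,sx_u\min\{1/\theta_u,3\}.
\end{equation}
For distinct $u_1,\dots,u_j$, sum over their positions and require only that the last is
blocked by none of the other earlier positions. This gives
\begin{equation}\label{eq:joint}
\PP(u_1,\dots,u_j\in W)\le j!\,(3s)^jx_{u_1}\cdots x_{u_j}.
\end{equation}

\begin{claim}\label{cl:size}
We have $\EE|W|\gtrsim s+h/r^2-2g+V$.
\end{claim}

\begin{proof}
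Put $a=\EE(\theta_{X_1}-1)$. For a connected graph $J$ on $j\le r$ indices, the probability
that all its edges give similar pairs is within $O(\tau)$ of the probability that all pairs
are similar. Comparing with a star, it equals $\EE\theta_{X_1}^{j-1}/s^{j-1}+O(\tau)$. Also
$\EE\theta_{X_1}^{j-1}=1+O(|a|+V)$. Apply inclusion--exclusion over all graphs on $[r]$ and
compare with an equivalence relation having $s$ classes of equal measure. The probability that
no two of $X_1,\dots,X_r$ are similar is found to be
\[
\frac{(s)_r}{s^r}-\binom r2\frac as+O\Bigl(\frac{|a|+V}{s^2}+\tau\Bigr).
\]
The probability of an edge is at least $(s)_r/s^r-e^{-t}$, and it exceeds the displayed
quantity by at most $(\binom r2g-h)/s^2$. With Claim~\ref{cl:tau} this yields
$sa\lesssim2g-h/r^2+O(V)$. For $0<\theta\le r^2$ we have
$\min\{1/\theta,3\}\ge2-\theta+(\theta-1)^2/r^2$. So~\eqref{eq:marginal} gives
$\EE|W|\gtrsim s-sa+sV/r^2$, and the claim follows.
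\end{proof}

Later we shall draw polynomially many further independent samples from $x$.

\begin{claim}\label{cl:codeg}
There is $\delta_1=\delta_1(\delta)>0$ such that the following fails with negligible
probability. Any two dissimilar samples, including the further ones, form an edge with at
least $\delta_1t^{r-2}$ subsets of $W\cap\{X_1,\dots,X_t\}$.
\end{claim}

\begin{proof}
Let $c\ll\delta$ and consider the first $N=\lfloor cs\rfloor$ samples. Condition on two
dissimilar samples. By bounded differences, at least $\frac\delta2\binom N{r-2}$ sets of
indices complete them to an edge, except with negligible probability. Each of the first $N$
samples is blocked with probability $O(c)$, given the past. So only $O(cN)$ are blocked,
except with negligible probability, and these lie in $O(c)\binom N{r-2}$ of the sets. A union
bound over the pairs finishes the proof.
\end{proof}

\begin{claim}\label{cl:g}
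We have $g=o(t)$ as $t\to\infty$, uniformly in $F$, $\cG$, and $x$.
\end{claim}

\begin{proof}
By~\eqref{eq:joint}, the number $M$ of non-edges in $W$ has mean $O(t^{r-1})$. Suppose
$\EE|W|\ge(1+3c)t$ for a constant $c>0$. For a large constant $C$, some outcome then satisfies
both Claim~\ref{cl:codeg} and $|W|-M/(Ct^{r-2})\ge(1+c)t$. Lemma~\ref{lem:slack} gives a
covered copy of $F$, which is impossible. So $\EE|W|\le t+o(t)$, and Claim~\ref{cl:size}
implies $h\le O(\delta t)+o(t)$.

Apply this with an arbitrary fixed $\delta'<\delta$ in place of $\delta$, and call the
resulting parameters $g'$ and $h'$. By~\eqref{eq:half} we have
$g\le g'+3h'\le O(\delta't)+o(t)$.
\end{proof}

\subsection{Enlarging the sample}
The term $-2g$ in Claim~\ref{cl:size} comes from edges containing a similar pair. We now use
these edges to gain vertices. Put $\Lambda=40r^3$, take $C\gg\Lambda$, and let $L$ be given by
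Lemma~\ref{lem:tight}. Fix $1/t\ll\gamma\ll\delta\ll1/L,1/C$, and put $\eps=\delta^{1/3}$.

\begin{claim}\label{cl:negl}
The quantities $h$, $V$, and $\tau$ are negligible.
\end{claim}

\begin{proof}
A \emph{gain tuple} is an ordered edge $(y_1,\dots,y_r)$ with $y_1\sim y_2$. Let $\iota(y)/s$
be the probability that $(X_1,\dots,X_{r-1},y)$ is a gain tuple, so $\EE\iota(X_1)=g/s$. If
the first or second coordinate is fixed instead, the corresponding probability is
$O(\delta/s)$. Call $y$ \emph{hot} if
\[
\iota(y)+s\sum_{y'\sim y}x_{y'}\iota(y')>\eps.
\]
The hot vertices have measure $O(g/(\eps s))$. Hence the gain tuples in which $y_1$ or $y_2$
is hot have measure $O(\delta/\eps)g/s^2$. Those with two hot vertices among $y_3,\dots,y_r$
have measure $O(\delta/\eps^2)g/s^2$. Call a gain tuple \emph{useful} if none of
$y_1,\dots,y_{r-1}$ is hot. By symmetry, the useful tuples have measure at least
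$g/(2rs^2)$.

For each $i\le t^2$ draw $\Lambda s$ independent $(r-1)$-tuples from $x$. If $X_i$ is
unblocked and such a tuple followed by $X_i$ is useful, we obtain a \emph{candidate} with
centre $X_i$ and leaves $y_1,\dots,y_{r-1}$. By~\eqref{eq:marginal}, their number $N$
satisfies $\Lambda g/(3r^3)\le\EE N=O(\Lambda g)$.

We count bounded configurations of candidates and vertices of $W$ using~\eqref{eq:joint}.
In such a count, adding a candidate with a prescribed leaf $y$ contributes a factor
\begin{equation}\label{eq:leaf}
O(\Lambda\eps sx_y).
\end{equation}
Indeed, $y$ is not hot, a new centre gives $O(\Lambda sx_y(\iota(y)+\delta))$, and a centre
already in the configuration gives $O(\Lambda x_y)$. Drop a candidate in each of the
following cases.
\begin{enumerate}
\item A leaf is similar to two vertices of $W$, or a vertex of $W$ is similar to $y_1$ but not
to $y_2$. By~\eqref{eq:leaf}, the first case occurs $O(\Lambda\eps s^3\tau)$ times in
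expectation. The second occurs $O(\Lambda\delta s^3\tau)$ times, since
$1-\mu(y_1,y_2)<\delta$.
\item It is one of two candidates such that a leaf of the first is similar to a vertex of the
second, other than a common centre. Since that leaf is not hot, this occurs
$O(\Lambda\eps)\EE N$ times in expectation.
\item Its centre is the centre of more than $C$ candidates. Given one candidate, the expected
number of others with the same centre is $O(\Lambda)$. So this occurs $O(\Lambda/C)\EE N$
times in expectation.
\item $N>\gamma t$. As $\EE N^2=O(\Lambda(g+1))\EE N$, Claim~\ref{cl:g} shows that this drops
$o(\EE N)$ candidates in expectation.
\end{enumerate}
The remaining candidates form a pendant system $\cP$, and Claim~\ref{cl:tau} gives
$\EE|\cP|\gtrsim6g-O(\Lambda\eps h)$.

Delete from $W$ every vertex that is similar to a leaf and is not a centre. Then add all
leaves, obtaining a set $W^+$. By~(1), each pendant causes at most $r-2$ deletions, so
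$|W^+|\ge|W|+|\cP|$. By~(2), any two distinct similar vertices of $W^+$ lie in a common
pendant. Define $\cM$, $z$, and $z_1$ as in~\eqref{eq:z} for $\cH=\cG[W^+]$. The members of
$\cM$ contain no similar pair, so~\eqref{eq:joint} and~\eqref{eq:leaf} give
$\EE z=O(h)+\EE|\cP|$ and $\EE z_1=O(\Lambda\eps h)$. Together with Claim~\ref{cl:size}, this
shows that $Y=|W^+|-s-z/C-Lz_1$ satisfies
\begin{equation}\label{eq:surplus}
\EE Y\gtrsim h/(2r^2)+g+V.
\end{equation}

Suppose that $Y>0$ in an outcome satisfying Claim~\ref{cl:codeg}. At most $r\gamma t$ vertices
were deleted, so every pair not contained in a pendant lies in at least $\delta_1t^{r-2}/2$
edges of $\cH$ whose other vertices are not leaves. If $|W^+|\le(1+2r\gamma)t$, then
Lemma~\ref{lem:tight} applies. Otherwise remove the leaves and apply Lemma~\ref{lem:slack},
using $z\le C|W^+|$. In both cases we obtain a covered copy of $F$, a contradiction.

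Thus $Y>0$ has negligible probability. As $Y\le2t^2$, the right-hand side
of~\eqref{eq:surplus} is negligible. Claim~\ref{cl:tau} gives the same for $\tau$.
\end{proof}

\subsection{The exact structure}
The hypothesis and~\eqref{eq:surplus} have shown that $g$ is negligible as well. So
Claim~\ref{cl:size} gives $\EE|W|\gtrsim s$, whence $\PP(|W|\ge s)\ge t^{-2}/2$.
By~\eqref{eq:joint} and Claim~\ref{cl:negl}, the sums
\[
\sum_{w\in W}(\theta_w-1)^2,\qquad\sum_{w\ne w'\in W}x(B(w)\cap B(w')),\qquad
\sum_{w\in W}\PP\bigl(X_1,X_2\in B(w),\ X_1\not\sim X_2\bigr)
\]
have negligible means, where $X_1,X_2$ denote fresh samples. Fix an outcome with distinct
$w_1,\dots,w_s\in W$ in which all three are negligible. Put
$V_i=B(w_i)\sm\bigcup_{j<i}B(w_j)$, so that $x(V_i)\approx1/s$. The similar pairs inside
these classes have measure $\approx1/s$, and so do all similar pairs. Call a set
\emph{transversal} if its vertices lie in distinct classes. Since $h$ is negligible, the
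transversal non-edges have negligible measure.

By Markov's inequality, we may remove a set of negligible measure from the classes so that
every vertex $u$ left in them is \emph{typical}: the probability that $u,X_2,\dots,X_r$ form a
transversal non-edge is negligible, uniformly in $u$. Only classes of typical vertices are
considered from now on. We shall use the following observation.
\begin{itemize}
\item[$(*)$] Consider a random transversal tuple of at most $r$ vertices, at most one of which
is fixed, while the others have joint density $t^{O(1)}$ with respect to $x$. Then, except
with negligible probability, it is contained in an edge.
\end{itemize}
Indeed, one can extend the tuple by random vertices from further classes.

\begin{claim}\label{cl:trans}
Every edge inside $V_1\cup\dots\cup V_s$ is transversal.
\end{claim}

\begin{proof}
Otherwise place a line onto an edge meeting at most $r-1$ classes. Place the other $t-r$
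points on random vertices from distinct classes that this edge does not meet. Every other
line meets the first in at most one point. So~$(*)$ gives a covered copy of $F$ with positive
probability.
\end{proof}

The last step is a form of vertex-extendability, the property introduced in~\cite{LMR}.

\begin{claim}\label{cl:extend}
For every vertex $w$ outside the classes there is $i\in[s]$ such that every set
$E\subseteq V_1\cup\dots\cup V_s$ with $E\cup\{w\}\in\cG$ is transversal and misses $V_i$.
\end{claim}

\begin{proof}
Put $q=r-1$ and call these sets $E$ \emph{link sets}. The \emph{type} of $E$ is the multiset
of its classes. A type is \emph{present} if the ordered link sets of this type have measure at
least $t^{-2r}$, and a transversal type is \emph{absent} otherwise. As $\mu(w)=O(1/s)$, there
are $O(s^{q-1})$ absent types. For a small constant $c>0$, call a class \emph{poor} if it lies
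in more than $cs^{q-1}$ of them. There are at most $K=O(1)$ poor classes.

Assume that the claim fails. We first find $j=O(1)$ \emph{special} objects on disjoint sets of
classes, leaving at least $s-jq$ unused classes that are not poor. At most one object is a
fixed link set, and the others are present types.

If there are $K$ disjoint present types that are not transversal, take these. Otherwise all
such types meet a fixed set of $O(1)$ classes, so their link sets have measure $O(s^{-2})$.
Since $1-\mu(w)\gtrsim(s-1)_q/s^q$, there are then at most $(1+o(1))\binom s{q-1}$ absent
types. So every class, except perhaps one, say $V_1$, lies in at most $\frac23\binom s{q-1}$
of them. By assumption some link set $E$ meets $V_1$ or is not transversal. Then $V_1$ and the
classes meeting $E$ are at most $q$ classes in total. Take $E$, and greedily cover all other
poor classes by disjoint present transversal types avoiding these classes.

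Choose $s-jq$ unused classes that are not poor. Partition all but fewer than $q$ of them into
present types. This is possible by Lemma~\ref{lem:inj}: in a random assignment of the classes
to blocks of $q$ positions, the events producing an absent type have total probability $O(c)$
at each class and $O(1/s)$ at each position.

By Fact~\ref{fact:max}, some point $v$ lies on $\Omega(t)$ lines. Split $P\sm\{v\}$ into
$q$-sets and a remainder of size less than $q$, so that every line through $v$ gives a part.
Place $v$ on $w$. Assign the special objects to parts given by lines, and the other types to
the other parts. For each type, sample a link set from $x$ conditioned on that type. For each
point of the remainder, take a leftover class and use its vertex in a random link set of a
present type containing it. Then every line through $v$ is placed onto an edge, and all pairs
containing $w$ or lying inside a special object are covered. Every other line meets each
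special part in at most one point. So~$(*)$ again gives a covered copy of $F$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Add every vertex $w$ outside the classes to the class $V_i$ given by Claim~\ref{cl:extend}.
The transversal $(r-1)$-tuples missing $V_i$ have measure
$\approx(s-1)_{r-1}/s^{r-1}=(s)_r/s^r\lesssim1-\mu(w)$. So $w$ is typical for this class. As
the added vertices have negligible total measure, we obtain a partition of $V(\cG)$ in which
every vertex is typical. Claim~\ref{cl:trans}, applied to this partition, shows that $\cG$ is
$s$-partite.
\end{proof}

\section{Concluding remarks}

$\bullet$ Theorem~\ref{thm:steiner} fails for all designs in which every pair lies in at least
two edges. Split a vertex of $K^r_{t-1}$ into two copies and add one edge containing both.
This increases the Lagrangian, and no blowup of the resulting $r$-graph contains such a design
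of order $t$. It would be interesting to find the Tur\'an densities of these designs.

$\bullet$ The Fano plane shows that a lower bound on $t$ is needed. Our $t_0(r)$ is very
large, mainly because of the choice of $\eta$ and $\eta'$ in Lemma~\ref{lem:slack}. The proof
says nothing about projective planes, where $t=r^2-r+1$.

$\bullet$ For $t\ge t_0(r)$ we have determined $\ex(n,F)$ for all multiples of $t-1$ and all
large $n$. We do not know whether $\ex(n,F)=|T_r(n,t-1)|$ holds for every $n$, as it does for
graphs.

\end{document}
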